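\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Convexity of translating solitons]
{A short proof that mean convex translating solitons in $\R^3$ are convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Spruck and Xiao that a complete
immersed two-sided translating soliton in $\R^3$ with nonnegative mean
curvature is convex. The Gauss and Codazzi equations give a semilinear
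elliptic equation for $\log\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2}$, and
the theorem follows by examining one maximum point on a geodesic ball. No
curvature estimate, compactness theorem or Omori--Yau sequence is needed. The
proof also gives a local pinching estimate for solitons which are not
complete.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\Sigma$ be a connected surface immersed in $\R^3$ which is two-sided,
so that it carries a unit normal field $N$. Write $\kappa_1\geq\kappa_2$ for
its principal curvatures and $H=\kappa_1+\kappa_2$ for its mean curvature. We
call $\Sigma$ a translating soliton if
\begin{equation}\label{soliton}
H=\ip{N}{e_3}.
\end{equation}
This is the condition for the surfaces $\Sigma+te_3$ to move by mean
curvature. Such solutions arise as blow-up limits at type II singularities of
the flow.

The simplest complete examples with $H\geq0$ are the vertical planes, the grim
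cylinder $x_3=\log\sec x_1$ with its tilted and rescaled copies, and the
rotationally symmetric bowl soliton \cite{AW94}, \cite{CSS07}. All of them are
convex. Wang \cite{Wang11} showed that the bowl is the only convex entire
graphical soliton in $\R^3$, and conjectured that convexity need not be
assumed. Spruck and Xiao \cite{SX20} proved this in a stronger form, stated as
Theorem \ref{main} below. Their theorem underlies the classification of
complete translating graphs in $\R^3$ by Hoffman, Ilmanen, Mart\'in and White
\cite{HIMW19}. It has been extended to higher dimensions under additional
curvature hypotheses \cite{BLT20}, \cite{SS21}, \cite{XY23}, while D\'avila,
del Pino and Wei \cite{DPW26} have recently constructed nonconvex entire
translating graphs in $\R^{n+1}$ for $n\geq8$.

The proof in \cite{SX20} first derives a global curvature bound from
stability. It then excludes a negative minimum of $\kappa_2/\kappa_1$ by the
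strong maximum principle, and treats an infimum at infinity by means of an
Omori--Yau sequence and a limit of translates of $\Sigma$. The simplest proof
known to us is the streamlined version in \cite[Section 6]{HIMW21}, which
keeps all of these ingredients and quotes the curvature bound from the theory
of stable minimal surfaces. The extensions in \cite{BLT20}, \cite{SS21},
\cite{XY23} follow the same plan.

Our purpose is to prove the theorem by a direct computation in place of these
steps.

\begin{theorem}[Spruck--Xiao]\label{main}
Let $\Sigma$ be a complete immersed two-sided translating soliton in $\R^3$
with $H\geq0$. Then $\Sigma$ is convex: $\kappa_2\geq0$ everywhere, and
$\Sigma$ is the boundary of a convex region.
\end{theorem}

An entire graph is complete and has $H>0$ for its upward normal. As in
\cite{SX20}, Wang's uniqueness theorem \cite[Theorem 1.1]{Wang11} therefore
gives

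\begin{corollary}\label{bowl}
Up to translation, the bowl is the only translating soliton which is a graph
over all of $\R^2$.
\end{corollary}

We obtain Theorem \ref{main} by letting $R\to\infty$ in the following local
estimate.

\begin{theorem}\label{local}
Let $\Sigma$ be an immersed two-sided translating soliton in $\R^3$ with
$H>0$, not necessarily complete. If the closed intrinsic ball of radius
$R\geq1$ about $P\in\Sigma$ is compact, then
\[
\kappa_2(P)\geq-\frac{19}{\sqrt R}\,\kappa_1(P).
\]
\end{theorem}

The proof rests on an identity. The function
$w=\log\frac{\kappa_1-\kappa_2}{H}$ is positive exactly where $\kappa_2<0$,
and there it satisfies
\begin{equation}\label{key0}
\LL w=(1-H^2)\sinh^2w,
\end{equation}
where $\LL$ is the Laplacian plus a drift of length at most one. The right
side degenerates as $H\to1$, but for $H$ near $1$ the function $-H$ is a strict
subsolution. Thus $\LL(w-\e H)\geq\frac\e2e^{2w}$ for small $\e>0$, as long as
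$w$ stays away from zero. This growth in $w$ absorbs the errors produced by a
cutoff function, so we need no bound for the curvature in advance.

\begin{remark}\label{credit}
Several ideas are borrowed. The use of a ratio of curvatures is that of
\cite{SX20}; the equivalent quantity $|A|^2/H^2$ was studied on translating
solitons in \cite{MSS15}. Spruck and Xiao also combine the Codazzi equations
with the formula for $\nabla H$, to show that $H\to1$ along their Omori--Yau
sequence, and \eqref{key0} may be seen as an exact pointwise form of that step.
Our computation in a principal frame starts as in \cite{HIMW21}. The cutoff
argument is a standard one of Calabi \cite{Ca58} and Cheng and Yau
\cite{CY76}; B.-L. Chen \cite{Chen09} used a similar localization for pinching
estimates in Ricci flow. What appears to be new is the identity \eqref{key0}
and its use with the correction $-\e H$.
\end{remark}

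In section \ref{eq} we prove \eqref{key0} and the resulting differential
inequality, and recall Calabi's barrier for the distance function. Theorems
\ref{local} and \ref{main} are proved in section \ref{pf}.

\section{An equation for the pinching ratio}
\label{eq}

We denote by $\nabla$, $\Delta$ and $K$ the connection, Laplacian and Gauss
curvature of $\Sigma$, and by $A=-dN$ its shape operator. Let $V=e_3-HN$ be the
tangential part of $e_3$. We begin with some standard formulas.

\begin{lemma}\label{basic}
On a translating soliton,

i. $|V|^2=1-H^2$;

ii. $\nabla_XV=HAX$ for every tangent vector $X$, and $\nabla H=-AV$;

iii. $\Delta H=-H|A|^2-\ip{V}{\nabla H}$.
\end{lemma}

\begin{proof}
Part i.\ says that $|e_3|=1$. For ii., differentiate $e_3=V+HN$ and take
tangential and normal parts. For iii., take the divergence of $\nabla H=-AV$
and use the Codazzi identity $\Div A=\nabla H$.
\end{proof}

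Now assume $H>0$, so that $0<H\leq1$, and define the continuous function
$s=(\kappa_1-\kappa_2)/H\geq0$. Then
\begin{equation}\label{s}
\begin{aligned}
\kappa_1&=\tfrac12H(1+s), &\qquad \kappa_2&=\tfrac12H(1-s),\\
K&=\tfrac14H^2(1-s^2), & |A|^2&=\tfrac12H^2(1+s^2).
\end{aligned}
\end{equation}
The open set $\Omega=\{\kappa_2<0\}=\{s>1\}$ contains no umbilics. On it
$w=\log s$ is smooth, and locally there is a smooth orthonormal frame with
$A\tau_i=\kappa_i\tau_i$. Write $V=v_1\tau_1+v_2\tau_2$ and put
\[
\Vb=v_1\tau_1-v_2\tau_2,\qquad
\LL f=\Delta f-e^{-w}\ip{\Vb}{\nabla f}.
\]
The field $\Vb$ does not depend on the signs of the $\tau_i$, and
$|e^{-w}\Vb|\leq|V|\leq1$ on $\Omega$.

\begin{proposition}\label{identity}
On $\Omega$ we have $\LL w=|V|^2\sinh^2w$.
\end{proposition}

\begin{proof}
Write $\nabla_i=\nabla_{\tau_i}$ and define $\omega_i$ by
$\nabla_i\tau_1=\omega_i\tau_2$, so that $\nabla_i\tau_2=-\omega_i\tau_1$. Let
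$Z=\omega_1\tau_2-\omega_2\tau_1$. The Gauss equation (in the form
$d\omega=-K\,d\mathrm{area}$) and the Codazzi equations read
\begin{equation}\label{GC}
\Div Z=K,\qquad
\nabla_2\kappa_1=(\kappa_1-\kappa_2)\,\omega_1,\qquad
\nabla_1\kappa_2=(\kappa_1-\kappa_2)\,\omega_2.
\end{equation}
Differentiate $2\kappa_1=H(1+e^w)$ and $2\kappa_2=H(1-e^w)$, using
$\nabla_iH=-\kappa_iv_i$ from Lemma \ref{basic} ii. This gives
\begin{align*}
2\nabla_2\kappa_1&=He^w\nabla_2w-(1+e^w)\kappa_2v_2
 =He^w(\nabla_2w+v_2\sinh w),\\
2\nabla_1\kappa_2&=-He^w\nabla_1w-(1-e^w)\kappa_1v_1
 =He^w(-\nabla_1w+v_1\sinh w).
\end{align*}
Since $\kappa_1-\kappa_2=He^w$, the Codazzi equations become
\begin{equation}\label{gradw}
\nabla w=2Z+(\sinh w)\Vb.
\end{equation}

By Lemma \ref{basic} ii.\ again, $\nabla_1v_1=H\kappa_1+\omega_1v_2$ and
$\nabla_2v_2=H\kappa_2-\omega_2v_1$. Also $\Div\tau_1=\omega_2$ and
$\Div\tau_2=-\omega_1$. Hence, using \eqref{gradw} in the last step,
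\begin{align*}
\Div\Vb&=H(\kappa_1-\kappa_2)+2\omega_1v_2+2\omega_2v_1
 =H^2e^w-2\ip{Z}{\Vb}\\
&=H^2e^w-\ip{\Vb}{\nabla w}+|V|^2\sinh w.
\end{align*}
The divergence of \eqref{gradw} is therefore
\[
\Delta w=2K+H^2e^w\sinh w+(\cosh w-\sinh w)\ip{\Vb}{\nabla w}+|V|^2\sinh^2w.
\]
The first two terms on the right cancel by \eqref{s}, and
$\cosh w-\sinh w=e^{-w}$.
\end{proof}

\begin{corollary}\label{strict}
Let $s_0>1$ and $\e=\frac1{12}(1-s_0^{-2})^2$. Wherever $s\geq s_0$,
\[
\LL(w-\e H)\geq\frac\e2\,s^2.
\]
\end{corollary}

\begin{proof}
At such a point, Proposition \ref{identity} gives
\[
\LL w=\tfrac14(1-s^{-2})^2s^2|V|^2\geq3\e s^2|V|^2.
\]
By \eqref{s} we have $|\kappa_2|\leq\kappa_1\leq s^2$, so
$|\nabla H|\leq s^2|V|$. Moreover $H^3\geq H^4\geq1-2|V|^2$. Thus by Lemma
\ref{basic} iii.,
\[
\LL H\leq-H|A|^2+2|V||\nabla H|
\leq-\tfrac12H^3s^2+2s^2|V|^2
\leq3s^2|V|^2-\tfrac12s^2.
\]
Multiply this by $\e$ and subtract it from the first inequality.
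\end{proof}

The next lemma is the Laplacian comparison theorem in Calabi's barrier form
\cite{Ca58}, which remains valid at the cut locus. We include the proof.

\begin{lemma}\label{calabi}
On a Riemannian surface, let $r$ be the distance from $P$ and let $\gamma$ be a
minimizing geodesic of length $\ell\geq0$ from $P$ to $Q$. Suppose that $k>0$
and $K\geq-k^2$ along $\gamma$. Then there is a smooth function $\psi\geq r^2$
defined near $Q$ such that, at $Q$,
\[
\psi=\ell^2,\qquad|\nabla\psi|=2\ell,\qquad\Delta\psi\leq6+2k\ell.
\]
\end{lemma}

\begin{proof}
If $\ell=0$, take $\psi=r^2$. Otherwise let $M$ be the midpoint of $\gamma$.
Traversed from $Q$, the geodesic minimizes beyond $M$, so $M$ and $Q$ are not
conjugate along it. Let $\exp_M^{-1}$ be the corresponding local inverse near
$Q$, and set $\rho=\frac\ell2+|\exp_M^{-1}|$. Then $\rho$ is smooth,
$|\nabla\rho|=1$, $\rho(Q)=\ell$, and $\rho\geq r$ by the triangle inequality.
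Sturm comparison for the Jacobi equation along $\gamma$ gives
$\Delta\rho(Q)\leq k\coth\frac{k\ell}2\leq k+\frac2\ell$. Take $\psi=\rho^2$.
\end{proof}

\section{Proof of Theorems \ref{local} and \ref{main}}
\label{pf}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume $\kappa_2(P)<0$, that is, $s(P)>1$. Put
\[
s_0=\sqrt{s(P)},\qquad\e=\tfrac1{12}(1-s_0^{-2})^2.
\]
Since $0<1-s_0^{-2}\leq\min(1,2\log s_0)$, we have $e^\e\leq\min(2,s_0)$. Let
$r$ be the intrinsic distance from $P$. On the compact ball $\{r\leq R\}$
consider the continuous function
\[
\Phi=\eta\,s\,e^{-\e H},\qquad\eta=1-\frac{r^2}{R^2}.
\]
Let $Q$ be a point where $\Phi$ is largest, and write $S=s(Q)$. Then
\[
\eta(Q)S\geq\Phi(Q)\geq\Phi(P)\geq s_0^2e^{-\e}\geq s_0>1.
\]
It follows that $r(Q)<R$ and
\begin{equation}\label{atQ}
S\geq s_0,\qquad\frac1{\eta(Q)}\leq S.
\end{equation}

As the ball is compact, there is a minimizing geodesic $\gamma$ from $P$ to
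$Q$. Along $\gamma$ we have $\eta\geq\eta(Q)$ and $\Phi\leq\Phi(Q)$, hence
$s\leq e^\e S\leq2S$. By \eqref{s},
\[
K\geq-\tfrac14s^2\geq-S^2\quad\text{along $\gamma$}.
\]
Let $\psi$ be given by Lemma \ref{calabi} with $k=S$. Since $R,S\geq1$ and the
drift of $\LL$ has length at most one, at $Q$ we have
\begin{equation}\label{psi}
|\nabla\psi|\leq2R,\qquad\LL\psi\leq6+2RS+2R\leq10RS.
\end{equation}

Now $1-\psi/R^2\leq\eta$ with equality at $Q$. So the function
\[
w-\e H+\log\Big(1-\frac\psi{R^2}\Big),
\]
which is smooth near $Q$, has a local maximum at $Q$. Applying $\LL$ there and
using Corollary \ref{strict}, \eqref{atQ} and \eqref{psi}, we find
\[
0\geq\frac\e2S^2-\frac{\LL\psi}{R^2\eta}-\frac{|\nabla\psi|^2}{R^4\eta^2}
\geq\Big(\frac\e2-\frac{10}R-\frac4{R^2}\Big)S^2.
\]
Therefore $\e\leq28/R$. Finally, at $P$,
\[
\frac{|\kappa_2|}{\kappa_1}\leq\frac{2|\kappa_2|}{\kappa_1-\kappa_2}
=1-\frac1s=\sqrt{12\e}\leq\sqrt{\frac{336}R}<\frac{19}{\sqrt R}.\qedhere
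\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $H$ vanishes somewhere, then $H\equiv0$ by Lemma \ref{basic} iii.\ and the
strong maximum principle. In that case $|V|=1$ and $AV=0$, so the trace-free
operator $A$ vanishes and $\Sigma$ is a plane. Otherwise $H>0$. By
completeness, Theorem \ref{local} applies at every point with every $R\geq1$,
and letting $R\to\infty$ gives $\kappa_2\geq0$.

The passage from $\kappa_2\geq0$ to global convexity is classical. By
Sacksteder's theorem \cite{Sa60}, a complete connected immersed surface in
$\R^3$ with $K\geq0$ and $K\not\equiv0$ is embedded and bounds a convex region.
If $K\equiv0$, then by the theorem of Hartman and Nirenberg \cite{HN59} the
complete surface $\Sigma$ is a cylinder over a complete plane curve. This curve
has curvature $H>0$, and its normal stays in an open half circle because
$\ip{N}{e_3}>0$. It is thus a complete convex graph, and again $\Sigma$ bounds
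a convex region.
\end{proof}

\end{document}
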